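\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HR}{H_{\R}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the periodic tiling conjecture in nilpotent and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The periodic tiling conjecture for a group says that every finite set whose translates tile the group also tiles it periodically.
For $\Z^d$ the conjecture is known to hold exactly when $d \leq 2$.
We settle it for all finitely generated torsion-free nilpotent groups: it holds only in the trivial group, in $\Z$ and in $\Z^2$.
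The main case is the discrete Heisenberg group, where we obtain an aperiodic tile and show that tileability by one finite set is undecidable.
The proof moves tiling problems from the groups $\Z^2 \times \Z/m\Z$ into the Heisenberg group by means of a random transversal whose densest packings are cosets of a subgroup.
It follows that the conjecture fails in every group of polynomial growth of degree at least three.
We also show that a finitely generated linear group of characteristic zero can satisfy the conjecture only if it is virtually abelian of rank at most two or virtually a lattice in the Lie group Sol.
Finally, we obtain a bounded set that tiles the real Heisenberg group by translations, but not periodically.
\end{abstract}

\section{Introduction}

A finite subset $F$ of a group $G$ is a \emph{tile} if $G$ is a disjoint union of translates $aF$, where $a$ runs through some set $A \subseteq G$.
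The tiling is \emph{periodic} if $A$ is invariant under a subgroup of finite index, and a tile with no periodic tiling is \emph{aperiodic}.
The \emph{periodic tiling conjecture for $G$} is the statement that $G$ has no aperiodic tile.
It was originally formulated for $\Z^d$ and $\R^d$ \cite{lagarias-wang}.

For the groups $\Z^d$ the answer is now known.
The conjecture holds for $d=1$ \c{}\cite{newman} and, by a theorem of Bhattacharya, for $d=2$ \cite{bhattacharya}.
Greenfeld and Tao disproved it for large $d$, and also for a group $\Z^2 \times G_0$ with $G_0$ finite and abelian \cite{gt-counterexample}.
A recent preprint by OpenAI makes $G_0$ cyclic and thereby disproves it for $d=3$ \cite{openai}.
Demaine and Langerman combined that construction with the one in \cite{gt-undecidability} and proved that tileability of $\Z^3$ by a single set is undecidable \cite{demaine-langerman}.

Less is known about non-abelian groups.
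There are aperiodic tiles in some groups with torsion: a plane crystallographic group is treated in \cite{monotiles}, and tilings of periodic subsets of $\Z^2 \times G_0$ with $G_0$ finite and non-abelian are treated in \cite{gt-twotiles}.
The simplest non-abelian torsion-free nilpotent group is the discrete Heisenberg group $H$.
It carries a strongly aperiodic subshift of finite type \cite{sahin}, and the real Heisenberg group has an aperiodic finite set of tiles \cite{nowak-weinberger}.
Both constructions use many tiles.
To our knowledge it has been open whether one tile is enough.
The abelian results do not decide this, because every abelian subgroup of $H$ is free abelian of rank at most two and therefore satisfies the conjecture.

In this paper we prove that $H$ has an aperiodic tile (Theorem \ref{heisenberg}) and that its tiling problem for a single set is undecidable (Theorem \ref{undecidable}).
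This decides the conjecture for every finitely generated torsion-free nilpotent group (Theorem \ref{nilpotent}).
For finitely generated linear groups of characteristic zero we decide it outside two families (Theorem \ref{linear}).
These are the groups that are virtually $\Z^2$ and the groups that are virtually $\Z^2 \rtimes_M \Z$ with $M$ hyperbolic, and about them we prove nothing.
We also treat the real Heisenberg group (Theorem \ref{real}).

The aperiodicity of our Heisenberg tile is imported from the groups $\Z^2 \times \Z/m\Z$, where we use \cite{openai, demaine-langerman} as a black box.
Our contribution is the transfer.
Although $\Z^2 \times \Z/m\Z$ is not a quotient of $H$ for $m \geq 2$, it is a quotient of every congruence subgroup of $H$ whose level is divisible by $m$.
So we need a tile that confines its tilings to one coset of such a subgroup and makes them invariant under the kernel of the quotient map.
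The closest earlier work is by Meyerovitch, Sanadhya and Solomon \cite{mss}, who lift tiling problems from quotients of $\Z^d$ to $\Z^d$ using a box with bumps and dents.
We follow their idea of forcing a period by displacing one point of the tile.
We replace the local geometry of the box by a density argument that makes sense in any amenable group.
Random sets with large difference sets are also used in \cite{gt-counterexample}, there to merge several tiling equations into one.

\subsection*{The structure of the paper}

Section \ref{preliminaries} contains the definitions and the results that we quote.
Rigid transversals are introduced in Section \ref{rigid} and applied to the Heisenberg group in Section \ref{section heisenberg}.
Section \ref{classification} concerns nilpotent, solvable and linear groups, and Section \ref{section real} concerns the real Heisenberg group.
Undecidability is discussed in Section \ref{algorithmic}.

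\section{Preliminaries} \label{preliminaries}

\subsection*{Tilings of groups}

Let $G$ be a countable group and let $F \subseteq G$ be finite and non-empty.
A set $A \subseteq G$ \emph{packs} $F$ if the sets $aF$ with $a \in A$ are pairwise disjoint.
Equivalently, $a^{-1}a' \notin FF^{-1}$ for all distinct $a,a' \in A$.
If in addition $AF = G$, then $A$ is a \emph{cotile} of $F$.
The \emph{stabilizer} of $A$ is $\Stab(A) = \{ g \in G \mid gA = A \}$, and $A$ is \emph{periodic} if $\Stab(A)$ has finite index in $G$.

\begin{lemma} \label{subgroup}
Let $L$ be a subgroup of $G$ and let $F \subseteq L$.
Then $F$ is a tile of $G$ if and only if it is a tile of $L$.
If $F$ is an aperiodic tile of $L$, then it is an aperiodic tile of $G$.
\end{lemma}

\begin{proof}
Let $B$ be a cotile of $F$ in $L$.
The union of the sets $gB$ over representatives $g$ of the left cosets of $L$ is a cotile in $G$.
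Conversely, let $A$ be a cotile in $G$.
Since $aF \subseteq aL$, the set $A \cap L$ is a cotile in $L$.
Its stabilizer contains $\Stab(A) \cap L$, so it is periodic if $A$ is.
\end{proof}

\subsection*{Invariant measures}

The set $X_F$ of all cotiles of $F$ is a compact subset of $\{0,1\}^G$, and $G$ acts on it by left translations.
By an \emph{invariant measure} we mean a Borel probability measure on $X_F$ preserved by this action.
If $G$ is amenable, for instance nilpotent, and $X_F$ is non-empty, then an invariant measure exists.
In any group, the uniform measure on the finite orbit of a periodic cotile is invariant.

For an invariant measure $\mu$, the probability that $g \in A$ does not depend on $g$.
Every cotile contains exactly one of the elements $f^{-1}$ with $f \in F$.
Hence
\begin{equation} \label{density}
\mu\{ A \mid g \in A \} = \frac{1}{|F|} \qquad \text{for all } g \in G.
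\end{equation}

\subsection*{The Heisenberg group}

The \emph{real Heisenberg group} $\HR$ is the set $\R^3$ with the product
$$
(a,b,c)(a',b',c') = (a+a',\, b+b',\, c+c'+ab'),
$$
and the \emph{discrete Heisenberg group} $H$ is its subgroup $\Z^3$.
The elements $(0,0,c)$ are central, and
\begin{equation} \label{quotient formula}
(a,b,c)^{-1}(a',b',c') = \bigl(a'-a,\; b'-b,\; c'-c-a(b'-b)\bigr).
\end{equation}
The \emph{congruence subgroup} $K_N = (N\Z)^3$ is the kernel of reduction modulo $N$.
It is a normal subgroup of $H$ of index $N^3$, generated by $(N,0,0)$, $(0,N,0)$ and $(0,0,N)$.

\subsection*{Tilings with a cyclic fiber}

We write $Q_m = \Z^2 \times \Z/m\Z$.
The next theorem is the outcome of the first three of the five reductions in \cite[Section 2]{demaine-langerman}.
It builds on \cite{gt-undecidability} and \cite{openai}.

\begin{theorem}[\cite{demaine-langerman}] \label{input}
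There is an algorithm that, given a finite set of Wang tiles, computes an integer $m \geq 1$ and a finite non-empty set $T \subseteq Q_m$ such that $T$ is a tile of $Q_m$ if and only if the Wang tiles tile the plane.
\end{theorem}

\begin{corollary}[\cite{openai}] \label{input aperiodic}
For some $m$ the group $Q_m$ has an aperiodic tile.
\end{corollary}

\noindent
The corollary was proved before the theorem, but it also follows from it.
If no $Q_m$ had an aperiodic tile, we could decide whether $T$ is a tile by searching in parallel for a periodic cotile and for a finite region that cannot be covered by disjoint translates of $T$.
This would contradict the undecidability of the Wang tiling problem \cite{berger}.

\section{Rigid transversals} \label{rigid}

In this section $G$ is a finitely generated group and $K$ is a normal subgroup of finite index $n \geq 2$.
A \emph{transversal} is a set that contains exactly one element of each coset of $K$.
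We fix a transversal $D_0$ and a finite generating set $S$ of $K$ with $1 \in S = S^{-1}$, and we put
$$
D = D_0 S.
$$
Every coset of $K$ contains exactly $|S|$ elements of $D$, and the same is true for every translate $gD$.
In particular $|D| = n|S|$.

Let $R$ be a transversal.
We denote its element in $K$ by $r_0$ and we write $R' = R \setminus \{r_0\}$.
We say that $R$ is \emph{rigid} if
$$
D^{-1}D \setminus K \subseteq R' R'^{-1}.
$$
The element $r_0$ is left out of the condition because we are going to move it.

\begin{lemma} \label{packing}
Let $R$ be a rigid transversal and assume that $C$ packs $R'$.
Then $|C \cap gD| \leq |S|$ for all $g \in G$.
If equality holds for all $g$, then $C$ is a coset of $K$.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be distinct elements of $C \cap gD$.
Then $c^{-1}c'$ belongs to $D^{-1}D$ but not to $R'R'^{-1}$, so it belongs to $K$.
Thus $C \cap gD$ lies in one coset of $K$, which gives the inequality.

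Assume that equality holds for all $g$.
Let $c \in C$, take any $d \in D_0$ and put $g = cd^{-1}$.
Then $cK \cap gD = cS$.
This set contains $C \cap gD$ and has the same size, so $cS \subseteq C$.
Since $c$ was arbitrary and $S$ generates $K$, we get $cK \subseteq C$.
Finally, every set $gD$ meets $cK$, and therefore $C \cap gD \subseteq cK$ for all $g$.
Hence $C = cK$.
\end{proof}

\noindent
The next lemma is the form in which we use rigidity.
Note that it assumes nothing about the location of the points of $F$ outside $TR'$.

\begin{lemma} \label{locking}
Let $R$ be a rigid transversal, let $T \subseteq K$ be finite and non-empty, and let $F \subseteq G$ satisfy
$$
TR' \subseteq F \qquad \text{and} \qquad |F| = n|T|.
$$
Then for every invariant measure on $X_F$, almost every cotile is contained in a coset of $K$.
In particular, this holds for every periodic cotile of $F$.
\end{lemma}

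\begin{proof}
The elements of $R'$ lie in different cosets of $K$, so the products $tr$ with $t \in T$ and $r \in R'$ are distinct elements of $F$.
Hence, for a cotile $A$, the map $(a,t,r) \mapsto atr$ is injective on $A \times T \times R'$.
This means that the set $C = AT$ packs $R'$ and that each element of $C$ has only one expression of the form $at$.
By \eqref{density}, the probability that a given $g$ belongs to $C$ is
$$
\sum_{t \in T} \mu \{ A \mid gt^{-1} \in A \} = \frac{|T|}{|F|} = \frac{1}{n}.
$$
Thus the expected value of $|C \cap gD|$ is $|D|/n = |S|$.
By Lemma \ref{packing} this is also the largest possible value.
Since $G$ is countable, almost surely $|C \cap gD| = |S|$ for all $g$, and then $C$ is a coset of $K$.
As $T \subseteq K$, this coset contains $A$.

For the last claim we use the uniform measure on the orbit of the periodic cotile.
\end{proof}

\noindent
Rigid transversals exist as soon as the set $D$ does not grow too much under multiplication.

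\begin{lemma} \label{random}
Assume that every coset of $K$ contains at most $w$ elements of $W = D^{-1}DD_0$ and that
\begin{equation} \label{union bound}
|D|^2 \exp\left( - \frac{n/3-1}{w^2} \right) < 1.
\end{equation}
Then there exists a rigid transversal.
\end{lemma}

\begin{proof}
We have $D_0 \subseteq W$, so $W$ meets every coset.
For each coset $\gamma$ choose $r_\gamma \in W \cap \gamma$ uniformly at random, independently for different cosets, and let $R$ be the set of the chosen elements.

Fix $g \in D^{-1}D \setminus K$.
Since $K$ is normal, the permutation $\gamma \mapsto g\gamma$ of the cosets has no fixed points.
A cycle of length $\ell \geq 2$ contains $\lfloor \ell/2 \rfloor \geq \ell/3$ disjoint pairs of the form $\{\gamma, g\gamma\}$.
So there are at least $n/3-1$ disjoint such pairs that do not involve the coset $K$.
Consider one of them and let $d$ be the element of $D_0$ in $\gamma$.
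Both $d$ and $gd$ belong to $W$.
With probability at least $w^{-2}$ we have $r_\gamma = d$ and $r_{g\gamma} = gd$, and in this case $g = r_{g\gamma} r_\gamma^{-1} \in R'R'^{-1}$.
These events are independent for disjoint pairs.
Hence the probability that $g \notin R'R'^{-1}$ is at most $\exp(-(n/3-1)/w^2)$.
There are at most $|D|^2$ elements $g$ to consider, so by \eqref{union bound} the transversal $R$ is rigid with positive probability.
\end{proof}

\begin{lemma} \label{examples}
For all sufficiently large $N$, the subgroup $K_N$ of $H$ has a rigid transversal, and so do the subgroups $N\Z$ of $\Z$ and $N\Z^2$ of $\Z^2$.
\end{lemma}

\begin{proof}
In each case let $D_0$ consist of the elements with all coordinates in $\{0,\ldots,N-1\}$.
Let $S$ consist of the identity and the elements with one coordinate $\pm N$ and the other coordinates zero.

Consider $H$ and let $N \geq 2$.
Every $(a,b,c) \in D$ satisfies $-N \leq a,b < 2N$ and $|c| < N^2$.
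By \eqref{quotient formula}, every $(a,b,c) \in D^{-1}D$ satisfies $|a|,|b| < 3N$ and $|c| < 8N^2$.
Therefore every $(a,b,c) \in W$ satisfies
$$
-3N < a,b < 4N \qquad \text{and} \qquad |c| < 8N^2 + N + 3N^2 \leq 12N^2.
$$
So we may take $w = 7 \cdot 7 \cdot 24N = 1176N$.
Since $n = N^3$, the number $(n/3-1)/w^2$ grows linearly in $N$, whereas $|D|^2 = 49N^6$.
Thus \eqref{union bound} holds for large $N$.

For $\Z^r$ with $r \in \{1,2\}$ all coordinates of the elements of $W$ lie between $-3N$ and $4N$.
We may take $w = 7^r$, while $n = N^r$ and $|D| = (2r+1)N^r$.
Again \eqref{union bound} holds for large $N$.
\end{proof}

\section{Aperiodic tiles in the Heisenberg group} \label{section heisenberg}

We now show that every tiling problem in $Q_m$ can be simulated in $H$.

\begin{theorem} \label{transfer}
Given $m \geq 1$ and a finite non-empty set $T \subseteq Q_m$, one can compute a finite set $F \subseteq H$ with the following properties.
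\begin{itemize}
\item $F$ has a cotile in $H$ if and only if $T$ has a cotile in $Q_m$.
\item $F$ has a periodic cotile in $H$ if and only if $T$ has a periodic cotile in $Q_m$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{examples} there is a multiple $N \geq 2$ of $m$ such that $K = K_N$ has a rigid transversal $R$.
Rigidity is a finite condition, so $N$ and $R$ can be found by exhaustive search.
Define
$$
\pi \colon K \longrightarrow Q_m, \qquad \pi(Na,Nb,Nc) = (a,\, b,\, c \bmod m).
$$
The product of $(Na,Nb,Nc)$ and $(Na',Nb',Nc')$ has third coordinate $N(c+c'+Nab')$, and $m$ divides $N$.
Hence $\pi$ is a surjective homomorphism.
Its kernel is generated by the central element $\zeta = (0,0,Nm)$.

Choose a set $T_1 \subseteq K$ that $\pi$ maps bijectively onto $T$, and choose $t_0 \in T_1$.
The set
$$
T_2 = (T_1 \setminus \{t_0\}) \cup \{\zeta t_0\}
$$
is also mapped bijectively onto $T$.
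Our tile is
$$
F = T_1 R' \,\cup\, T_2 r_0.
$$
It has $|T|$ elements in each coset of $K$, so $|F| = N^3|T_1|$ and Lemma \ref{locking} applies to it.

We claim that the cotiles of $F$ contained in $K$ are exactly the sets $\pi^{-1}(B)$ where $B$ is a cotile of $T$.
Let $A \subseteq K$.
The translates $aF$ with $a \in A$ meet the coset $Kr$ in the sets $aT_1r$ if $r \in R'$, and in the sets $aT_2r_0$ if $r = r_0$.
So $A$ is a cotile of $F$ in $H$ if and only if it is a cotile of both $T_1$ and $T_2$ in $K$.

Assume that this is the case.
Then both $At_0$ and $A\zeta t_0$ are equal to the complement of $A(T_1 \setminus \{t_0\})$ in $K$.
Hence $A\zeta = A$, which means that $A = \pi^{-1}(B)$ for some $B \subseteq Q_m$.
Next, let $A = \pi^{-1}(B)$ for an arbitrary $B$.
For $k \in K$ and $i \in \{1,2\}$, the number of $t \in T_i$ with $kt^{-1} \in A$ equals the number of $t \in T$ with $\pi(k) - t \in B$.
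So $A$ is a cotile of $T_i$ if and only if $B$ is a cotile of $T$.
This proves the claim.
Moreover, the stabilizer of $\pi^{-1}(B)$ in $H$ is $\pi^{-1}(\Stab(B))$ for non-empty $B$, so one of these two cotiles is periodic if and only if the other one is.

By the claim, a cotile of $T$ gives a cotile of $F$, and a periodic one gives a periodic one.
Conversely, assume that $F$ has a cotile.
Since $H$ is amenable, there is an invariant measure on $X_F$, and by Lemma \ref{locking} some cotile lies in a coset of $K$.
A translate of it lies in $K$, and the claim yields a cotile of $T$.
If $F$ has a periodic cotile, then by Lemma \ref{locking} this cotile itself lies in a coset of $K$, and we obtain a periodic cotile of $T$.
\end{proof}

\noindent
Applying Theorem \ref{transfer} to the tile of Corollary \ref{input aperiodic} gives the result we were after.

\begin{theorem} \label{heisenberg}
The discrete Heisenberg group has an aperiodic tile.
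\end{theorem}

\noindent
\emph{Remark.}
The cotiles $\pi^{-1}(B)$ are invariant under $\zeta$.
So our tile has no tiling with a stabilizer of finite index, but it does have tilings with a non-trivial stabilizer.

\section{Aperiodic tiles in nilpotent and linear groups} \label{classification}

Together with the abelian results, Theorem \ref{heisenberg} gives a complete answer for torsion-free nilpotent groups.

\begin{theorem} \label{nilpotent}
A finitely generated torsion-free nilpotent group satisfies the periodic tiling conjecture if and only if it is isomorphic to $\Z^r$ with $r \leq 2$.
\end{theorem}

\begin{proof}
The conjecture is trivial for $r=0$ and holds for $r \in \{1,2\}$ by \cite{newman, bhattacharya}.
It fails in $\Z^3$ by \cite{openai}, and hence in $\Z^r$ for all $r \geq 3$ by Lemma \ref{subgroup}.

Let $G$ be torsion-free, nilpotent and non-abelian.
Take a non-central element $x$ of the second term of the upper central series, and an element $y$ that does not commute with $x$.
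The commutator $z = xyx^{-1}y^{-1}$ is central and has infinite order.
The map $(a,b,c) \mapsto y^b x^a z^c$ is a homomorphism from $H$ to $G$ and it is injective on the center of $H$.
Every non-trivial normal subgroup of a nilpotent group meets the center non-trivially, so the homomorphism is injective.
By Theorem \ref{heisenberg} and Lemma \ref{subgroup}, the group $G$ has an aperiodic tile.
\end{proof}

\begin{corollary}
Every finitely generated group of polynomial growth of degree at least three has an aperiodic tile.
\end{corollary}

\begin{proof}
By Gromov's theorem \cite{gromov} the group is virtually nilpotent, so it has a finitely generated torsion-free nilpotent subgroup of finite index.
This subgroup has the same degree of growth, so it is not $\Z^r$ with $r \leq 2$.
The claim follows from Theorem \ref{nilpotent} and Lemma \ref{subgroup}.
\end{proof}

\noindent
To go beyond nilpotent groups we need two more sources of aperiodic tiles.
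Both are elementary.
The first one is a mismatch of densities, an obstruction familiar from the work of Block and Weinberger on non-amenable spaces \cite{block-weinberger}.

\begin{lemma} \label{free}
In the free group on $a$ and $b$, the set $F = \{1,a,a^4,a^6,b\}$ is an aperiodic tile.
\end{lemma}

\begin{proof}
Put $\Delta = \{1,a,a^4,a^6\}$.
The set $\Delta\Delta^{-1}$ contains $a^i$ whenever $|i| \leq 6$.
So a cotile contains at most one of the seven elements $1,a,\ldots,a^6$.
By \eqref{density} an invariant measure would give the expected number $7/5$.
Hence there is no invariant measure, and in particular no periodic cotile.

It remains to construct a cotile $A$.
Call the cosets $g\langle a \rangle$ \emph{lines}.
They are the vertices of a tree in which each group element $g$ is an edge directed from $g\langle a \rangle$ to $gb\langle a \rangle$.
If we put the edge $g$ in $A$, then $gF$ covers the set $g\Delta$ on its initial line and the point $gb$ on its terminal line.
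Each point $h$ of a line is covered in the second way by exactly one incoming edge, namely $hb^{-1}$.

Fix a root and treat the lines in order of their distance from it.
When we reach a line, at most one of its edges has been decided, namely the edge $e$ that joins it to its parent.
We decide the other edges at the line as follows, rejecting all edges that are not mentioned.
\begin{itemize}
\item If $e$ is outgoing and belongs to $A$, we take the incoming edges of all points outside $e\Delta$.
\item If $e = hb^{-1}$ is incoming and does not belong to $A$, we take the outgoing edge $h$ and the incoming edges of all points outside $h\Delta$.
\item In the remaining cases, and at the root, we take all incoming edges.
\end{itemize}
Each choice agrees with the earlier decision on $e$ and covers every point of the line exactly once.
\end{proof}

\begin{lemma} \label{divisible}
Let $B$ be a countable torsion-free abelian group with a subgroup $L$ isomorphic to $\Z$ or $\Z^2$.
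Assume that, for some prime $p$, the group $B/L$ has elements of order $p^e$ for every $e \geq 1$.
Then $B$ has an aperiodic tile.
\end{lemma}

\begin{proof}
By Lemma \ref{examples} there is a multiple $N$ of $p$ such that the subgroup $NL$ of $L$ has a rigid transversal $R$.
It is a tile of $L$, and hence of $B$.
Assume that it has a periodic cotile $A$ in $B$.
Then $A$ is invariant under $qB$ for some $q = p^e q'$ with $e \geq 1$ and $p \nmid q'$.
The set $A \cap L$ is a periodic cotile of $R$ in $L$.
By Lemma \ref{locking} with $T = \{0\}$ and $F = R$, it lies in a coset of $NL$.
Since it is invariant under $qB \cap L$, we get $qB \cap L \subseteq NL \subseteq pL$.

Let $b \in B$ have order $p^e$ modulo $L$.
Then $p^e b \in L$.
We have $p^e b \notin pL$, because otherwise $p^{e-1}b \in L$, as $B$ is torsion-free.
Hence $qb = q' p^e b$ belongs to $L$ but not to $pL$, a contradiction.
\end{proof}

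\noindent
We call a matrix $M \in \mathrm{GL}_2(\Z)$ \emph{hyperbolic} if it has no eigenvalue of absolute value $1$.
We use three classical facts about solvable groups, for which we refer to \cite{lennox-robinson}.
Here a group has \emph{finite rank} if there is a bound on the number of generators needed for its finitely generated subgroups.
It is \emph{minimax} if it has a finite subnormal series in which each factor satisfies the maximal or the minimal condition on subgroups.
\begin{itemize}
\item (Mal'cev) A solvable group whose abelian subgroups are all finitely generated is polycyclic.
\item (Kargapolov) A solvable group whose abelian subgroups all have finite rank has finite rank.
\item (Robinson) A finitely generated solvable group of finite rank is minimax.
\end{itemize}

\begin{theorem} \label{linear}
Let $G$ be a finitely generated group that is either linear over a field of characteristic zero, or torsion-free and solvable.
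If $G$ satisfies the periodic tiling conjecture, then it has a subgroup of finite index isomorphic to $\Z^r$ with $r \leq 2$ or to $\Z^2 \rtimes_M \Z$ with $M$ hyperbolic.
\end{theorem}

\begin{proof}
By Lemma \ref{subgroup}, no subgroup of $G$ has an aperiodic tile.
Assume first that $G$ is linear.
By Lemma \ref{free} it has no free subgroup of rank two, so it is virtually solvable by the Tits alternative \cite{tits}.
It is also virtually torsion-free by Selberg's lemma \cite{selberg}.
Passing to a subgroup of finite index, we may therefore assume in both cases that $G$ is torsion-free and solvable.

Since $G$ does not contain $\Z^3$, its abelian subgroups embed in $\mathbb{Q}^2$ and have finite rank.
By the theorems of Kargapolov and Robinson, $G$ is minimax.
Let $B$ be a non-trivial abelian subgroup and let $L$ be a free abelian subgroup of $B$ of maximal rank.
Then $B/L$ is an abelian torsion minimax group.
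Such a group is the direct sum of a finite group and finitely many Pr\"ufer groups.
By Lemma \ref{divisible} no Pr\"ufer group occurs.
Hence $B$ is finitely generated, and $G$ is polycyclic by Mal'cev's theorem.

Let $P$ be the Fitting subgroup of $G$, that is, its largest nilpotent normal subgroup.
By Theorem \ref{nilpotent} we have $P \cong \Z^r$ with $r \leq 2$.
The Fitting subgroup of a polycyclic group contains its own centralizer.
So $G/P$ is isomorphic to a solvable subgroup of $\mathrm{GL}_r(\Z)$.
If $G/P$ is finite, we are done.
Otherwise $r=2$, and $G/P$ is virtually cyclic because $\mathrm{GL}_2(\Z)$ is virtually free.
Then $G$ has a subgroup $\Z^2 \rtimes_M \Z$ of finite index, where $M$ has infinite order.
If $M$ were not hyperbolic, then $M^2$ would be unipotent and different from the identity.
The subgroup $\Z^2 \rtimes_{M^2} \Z$ would then be nilpotent and non-abelian, which Theorem \ref{nilpotent} excludes.
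\end{proof}

\noindent
\emph{Remark.}
Virtually cyclic groups do satisfy the conjecture.
In the infinite case, $X_F$ is a one-dimensional subshift of finite type for the action of a cyclic subgroup of finite index, and so it has a periodic point if it is non-empty.

\section{Aperiodic tiles in the real Heisenberg group} \label{section real}

Lebesgue measure, denoted by $\vol$, is invariant under left and right translations of $\HR$.
Let $\Omega \subseteq \HR$ be a bounded Borel set of positive measure.
In this section a \emph{cotile} of $\Omega$ is a set $A$ such that almost every point lies in exactly one of the sets $a\Omega$ with $a \in A$.
It is \emph{periodic} if $\Lambda A = A$ for some lattice $\Lambda$, that is, for some discrete cocompact subgroup of $\HR$.

The cube $D_0 = [0,1)^3$ contains exactly one point of each left coset and of each right coset of $H$.
Let $S$ consist of the identity and the six elements $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$, and put $D = D_0S$.
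We need a continuous version of a rigid transversal.

\begin{lemma} \label{domain}
There is a bounded Borel set $\Phi$ that contains exactly one point of each orbit $Hg$ and satisfies $\vol(\Phi \cap g\Phi) > 0$ for all $g \in D^{-1}D \setminus H$.
\end{lemma}

\begin{proof}
We use the following observation twice.
If $U$ is bounded, open and non-empty and $h \neq 1$, then $hU \not\subseteq \overline{U}$.
Otherwise $h^j\overline{U} \subseteq \overline{U}$ for all $j \geq 1$, although the powers of $h$ are unbounded.

Let $E$ be the closure of $D^{-1}D$.
The set $E \cap H$ is finite.
Choose open Euclidean balls $V$ and $V_\gamma^+$ for $\gamma \in E \cap H$ whose closures are pairwise disjoint and lie in $(0,1)^3$, in such a way that $V$ has a larger volume than each $V_\gamma^+$.
Let $V_\gamma$ be a smaller open ball concentric with $V_\gamma^+$.
We put in $\Phi$ the sets
$$
V, \qquad V_\gamma, \qquad \gamma\,(V_\gamma^+ \setminus \overline{V_\gamma}) \qquad (\gamma \in E \cap H).
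$$
Let $O$ be an open neighborhood of the identity such that $OV_\gamma \subseteq V_\gamma^+$ for all $\gamma \in E \cap H$.
If $h \in O$ and $h \neq 1$, then by the observation $\gamma h V_\gamma$ meets $\gamma(V_\gamma^+ \setminus \overline{V_\gamma})$ in a non-empty open set.
This gives the required overlap for $g = \gamma h$.

It remains to treat the compact set $E' = E \setminus (E \cap H)O$, which is disjoint from $H$.
Let $Z$ be the union of all left $H$-translates of the closed balls $\overline{V}$ and $\overline{V_\gamma^+}$.
These translates form a locally finite family of pairwise disjoint compact sets.
Let $g \in E'$.
If the connected set $gV$ were contained in $Z$, it would lie in one member of the family.
By the choice of the volumes this member would be $\gamma\overline{V}$ for some $\gamma \in H$, and the observation would give $g = \gamma$.
So $gV$ contains a point outside $Z$.

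By compactness there are points $x_1,\ldots,x_k$ outside $Z$ such that the open sets $x_iV^{-1}$ cover $E'$.
This property is preserved by small perturbations, so we may assume that the points lie in different $H$-orbits.
Choose open balls $U_i$ around them, so small that the sets $\gamma U_i$ with $\gamma \in H$ and $1 \leq i \leq k$ are pairwise disjoint and disjoint from $Z$.
We put these balls in $\Phi$ as well.
For every $g \in E'$ the set $gV$ meets some $U_i$ in a non-empty open set.

The union $Y$ of the sets chosen so far contains at most one point of each orbit.
Thus $\Phi = Y \cup (D_0 \setminus HY)$ has the required properties.
\end{proof}

\begin{theorem} \label{real}
There is a bounded Borel set $\Omega \subseteq \HR$ of positive measure that has a cotile but no periodic cotile.
\end{theorem}

\begin{proof}
Let $\Phi$ be as in Lemma \ref{domain}, so that $\vol(\Phi) = 1$.
We show first that every periodic cotile $C$ of $\Phi$ is a left coset of $H$.
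By the lemma, each set $C \cap gD$ lies in a single left coset of $H$.
Every left coset meets $gD$ in exactly $|S|$ points, so $|C \cap gD| \leq |S|$.
Let $\Lambda$ be a lattice with $\Lambda C = C$.
The number of $\Lambda$-orbits in $C$ equals the covolume of $\Lambda$, because $C$ is a cotile of a set of volume one.
Hence the mean value of $|C \cap gD|$ over $g \in \Lambda \backslash \HR$ is $\vol(D) = |S|$.
It follows that $|C \cap gD| = |S|$ for almost all $g$.
For a given $c \in C$, the elements $g$ with $c \in gD_0$ form a set of positive measure, and for them $cH \cap gD = cS$.
Thus $cS \subseteq C$ for all $c \in C$, and we conclude as in Lemma \ref{packing} that $C = cH$.

Now let $F$ be an aperiodic tile of $H$ and let $\Omega$ be the disjoint union of the sets $f\Phi$ with $f \in F$.
Every cotile of $F$ in $H$ is a cotile of $\Omega$.
Assume that $\Omega$ has a cotile $A$ that is invariant under a lattice $\Lambda$.
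The products $af$ with $a \in A$ and $f \in F$ are distinct, and $AF$ is a periodic cotile of $\Phi$.
So $AF = cH$ for some $c$, and $c^{-1}A$ is a cotile of $F$ in $H$.
The lattice $c^{-1}\Lambda c$ preserves this non-empty subset of $H$.
It is therefore contained in $H$, and being a lattice it has finite index in $H$.
This contradicts the aperiodicity of $F$.
\end{proof}

\section{Algorithmic aspects} \label{algorithmic}

In Theorem \ref{input} the group $Q_m$ depends on the input.
Theorem \ref{transfer} moves all these problems effectively into one fixed group.

\begin{theorem} \label{undecidable}
It is undecidable whether a given finite subset of $H$ is a tile.
More precisely, the problem is complete for the class of co-recursively enumerable problems.
\end{theorem}

\begin{proof}
By compactness, a finite set $F$ fails to be a tile if and only if some finite subset of $H$ cannot be covered by disjoint translates of $F$.
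So the non-tiles are recursively enumerable.
Theorems \ref{input} and \ref{transfer} together give a many-one reduction from the Wang tiling problem, which is complete for the class \cite{berger}.
\end{proof}

\begin{corollary}
Let $G$ be a finitely generated torsion-free nilpotent group, with elements given as words in the generators.
It is decidable whether a given finite subset of $G$ is a tile if and only if $G \cong \Z^r$ with $r \leq 2$.
\end{corollary}

\begin{proof}
For $r \leq 2$ decidability follows from the periodic tiling conjecture by the parallel search described after Corollary \ref{input aperiodic}.
Every other $G$ contains $\Z^3$ or $H$, as we saw in the proof of Theorem \ref{nilpotent}.
The problem is undecidable in $\Z^3$ by \cite{demaine-langerman} and in $H$ by Theorem \ref{undecidable}, and Lemma \ref{subgroup} reduces it to the problem in $G$.
\end{proof}

\section{Conclusions}

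Among finitely generated torsion-free nilpotent groups, periodicity and decidability of tilings by one tile have the same boundary: both hold for $\Z^r$ with $r \leq 2$ and both fail otherwise.
The new case was the Heisenberg group, where the commutator relation supplies the cyclic factor that in $\Z^3$ comes from the third coordinate.

Some questions remain.
Theorem \ref{linear} does not decide the conjecture for the groups $\Z^2 \rtimes_M \Z$ with $M$ hyperbolic.
Our transfer cannot be used there, because no subgroup of finite index maps onto $\Z^2$.
The theorem also says nothing about non-abelian groups that are virtually $\Z^2$.
Finally, we do not know whether the Heisenberg group has a tile all of whose tilings have a trivial stabilizer.

\end{document}
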